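\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Passively decoupled three-body interactions and the ultimate
precision of interaction-based quantum metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three-body interaction of bosons in an optical
lattice can be separated exactly from unknown, fluctuating two-body
interactions without decoupling pulses, and measured at the ultimate
quantum limit. Consider $M$ sites with mean occupation $\bar n$ and at
most $2\bar n$ atoms per site. A single hold determines the three-body
phase, with no prior information and no phase reference, to a
root-mean-square error that approaches $12\pi/(M\bar n^{3})$. This
improves on the local precision $M^{-1/2}\bar n^{-5/2}$ of a
dynamically decoupled superfluid. More generally, we obtain the optimal
error, with its leading constant, for any $k$-body coupling when any
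set of other couplings up to a fixed order is unknown. The result is
uniform in the occupation. It rests on showing that the bare multibody
spectrum contains a decoherence-free ladder with no missing rungs,
whose length is optimal up to the loss of a bounded number of sites.
\end{abstract}

\maketitle

\emph{Introduction.}$-$ How precisely a coupling can be measured with a
given number of particles is a basic question for quantum sensors and
for precision tests of few-body physics. For a linear coupling,
entanglement improves the error from the shot-noise scaling
$\bar n^{-1/2}$ to the Heisenberg scaling $\bar n^{-1}$~\cite{glm11}.
For a $k$-body coupling the corresponding scalings are
$\bar n^{-(k-1/2)}$ and $\bar n^{-k}$~\cite{boixo07,boixo08}, and
$\bar n^{-3/2}$ has been observed for $k=2$~\cite{napolitano11}.

Atoms in a deep optical lattice have effective interactions of every
order~\cite{johnson09,will10}. Mahmud, Tiesinga, and
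Johnson~\cite{mahmud14} proposed to isolate the three-body strength
$U_3$ by periodically reversing the two-body strength $U_2$. For a
superfluid on $M$ sites they predicted a precision
$M^{-1/2}\bar n^{-5/2}$, which is optimal for that state. This scaling
requires a phase reference and an accurate reversal. It is also a local
precision, which presumes that $U_3$ is already nearly known.

Later work has sharpened the local theory. Layden {\it et
al.}~\cite{layden19} used Chebyshev polynomials to find the optimal
Fisher information, proportional to $n^{2k}$, for the highest
nonlinearity of one mode, with lower orders removed by repeated error
correction. Hu {\it et al.}~\cite{hu26} obtained the local optimum for
general Hamiltonians with nuisance parameters and control. Local
precision can, however, be misleading. Hall and Wiseman~\cite{hall12}
proved that without prior information a single mode cannot beat
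$\bar n^{-1}$, whatever the nonlinearity. They argued that a sequence
of probes of increasing size should recover $\bar n^{-k}$, but did not
treat unknown competing couplings or find the optimal constant.
Estimation without prior information needs many equally spaced levels,
and costs an extra factor of $\pi$~\cite{gorecki20}. In qubit networks
such levels can be created inside a decoherence-free subspace by timed
spin flips~\cite{sekatski20,wolk20}.

In this paper, we prove that lattice bosons need no such control. We
construct Fock states that have the same numbers of atoms and of
on-site pairs, while their numbers of on-site triples run through
consecutive integers. One free evolution of a superposition of these
states gives the phase $\theta_3=U_3t/\hbar$, anywhere on the circle,
with error approaching $12\pi/(M\bar n^3)$. No sequence of operations
on the atoms does asymptotically better. Our main result,
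Eq.~(\ref{eq:main}), extends this statement to every order and is
uniform in the occupation. In particular, a fixed number of sites
suffices for $\bar n^{-k}$ scaling in a single shot. The local constant
and the factor $\pi$ come from the works above. What is new is that the
combined limit is reached exactly decoupled and without pulses, at a
cost of only boundedly many sites. We also determine the effect of
unknown \emph{higher}-body interactions, and give a pulse sequence that
prepares the simplest probe in a triple well.

\emph{State preparation.}$-$ During the hold, tunneling is off and the
Hamiltonian is
\begin{equation}
H=\sum_{r=1}^{K}U_r G_r,\qquad
G_r=\sum_{j=1}^{M}\binom{n_j}{r},
\label{eq:H}
\end{equation}
where $n_j$ is the occupation of site $j$. The counts $G_1$, $G_2$, and
$G_3$ are the numbers of atoms, on-site pairs, and on-site triples, and
$U_1$ is a uniform energy offset. The couplings may depend on time. The
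propagator is $\exp(-i\sum_r\theta_rG_r)$, with
$\theta_r=\int_0^tU_r\,dt'/\hbar$. We allow at most $L$ atoms per site,
with $L\ge K\ge2$. Some such limit is needed, since otherwise all atoms
could be placed on a few sites, where Eq.~(\ref{eq:H}) would fail.

We wish to measure $\theta_k$, for some $2\le k\le K$, when the
couplings in a set $S\subseteq\{1,\dots,K\}\setminus\{k\}$ are unknown.
Any other couplings are known. They produce known phases, which we
omit. The error $\delta\theta_k$ is the root-mean-square distance on
the circle between the estimate and $\theta_k$, \emph{maximized over
all values of $\theta_k$ and of the unknown couplings}. We call it the
global error, and say ``local'' when we mean the Cram\'er-Rao precision
instead. Our main example is $k=K=3$ and $S=\{1,2\}$.

As a benchmark, consider the superfluid of Ref.~\cite{mahmud14}, a
product of coherent states. Define polynomials $P_s(n)$ by
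$(1+u)^ne^{-\bar nu}=\sum_sP_su^s$. They are orthogonal under the
Poisson distribution, with $\langle P_s^2\rangle=\bar n^s/s!$, and
\begin{equation}
\binom n3=\frac{\bar n^3}{6}+\frac{\bar n^2}{2}P_1+\bar nP_2+P_3 .
\end{equation}
The local precision is at best $1/(2\sqrt{Mv})$, where $v$ is the
variance left after subtracting the best combination of the unknown
terms~\cite{hu26}. If $U_1$ and $U_2$ are known, then
$v=\bar n^5/4+\bar n^4/2+\bar n^3/6$, which gives
$M^{-1/2}\bar n^{-5/2}$. If both are unknown, only $P_3$ remains and
$v=\bar n^3/6$. The superfluid then falls back to
$M^{-1/2}\bar n^{-3/2}$.

We use instead the three-site Fock states
\begin{equation}
|-\rangle=|0,3m,3m\rangle,\qquad |+\rangle=|m,m,4m\rangle ,
\label{eq:triple}
\end{equation}
with $m$ a positive integer, $\bar n=2m$, and $L=4m$. Both have
$\sum n_j=6m$ and $\sum n_j^2=18m^2$. Their sums of cubes are $54m^3$
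and $66m^3$. They therefore share $G_1$ and $G_2$, while $G_3$ differs
by $2m^3=\bar n^3/4$. Such pairs are solutions of the
Prouhet-Tarry-Escott problem~\cite{borwein02}. The occupations are the
Chebyshev points of Ref.~\cite{layden19}, here spread over sites rather
than superposed in one mode. This makes both states exact eigenstates
of $H$, so that no error correction is needed.

Their superposition can be prepared from $|-\rangle$ by resonant
tunneling in the interaction-blockade regime~\cite{cheinet08,ma11}. We
prepare at a calibrated two-body strength $U_p$, weak enough that
higher orders are negligible at this stage. Let $\epsilon_j$ be the
site energies. Moving an atom from the middle site to a neighbor $i$
changes the energy by $\epsilon_i-\epsilon_2-U_p(d-1)$, where
$d=n_2-n_i$ before the move. A suitable tilt thus makes one transition
$d\leftrightarrow d-2$ resonant, and detunes every other transition on
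that link by at least $|U_p|$.

On the left link, apply a $\pi/2$ pulse at $d=3m$, followed by $\pi$
pulses at $d=3m-2,3m-4,\dots,m+2$. On the right link, apply $\pi$
pulses at $d=-m,-m-2,\dots,-3m+2$. The branch that stays in $|-\rangle$
has $d=3m$ on the left and $d=0$ on the right, so all the $\pi$ pulses
miss it. The other branch moves to $|m,2m,3m\rangle$ and then to
$|+\rangle$. The sequence has $\bar n$ pulses, and it becomes exact, up
to known phases, as the ratio of tunneling to $|U_p|$ tends to zero.

After the hold we run the sequence backwards. The first site is then
empty with probability
\begin{equation}
\tfrac12\left[1+\cos\left(\bar n^3\theta_3/4+\varphi\right)\right],
\label{eq:fringe}
\end{equation}
where $\varphi$ is adjustable. The fringe is independent of $U_1(t)$
and $U_2(t)$. An array of $M/3$ independent triple wells has local
precision $4\sqrt3\,M^{-1/2}\bar n^{-3}$. A two-level probe cannot tell
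the fringes apart, however, so we next add more levels.

\emph{Passive decoupling protocol.}$-$ We call Fock states
$|x\rangle$, $x=0,\dots,D-1$, a \emph{ladder of length $D$} if
\begin{equation}
G_r|x\rangle=(g_r+x\,\delta_{rk})|x\rangle,\qquad r\in S\cup\{k\},
\label{eq:ladder}
\end{equation}
with constants $g_r$. On a ladder the evolution is
$|x\rangle\to e^{-ix\theta_k}|x\rangle$, up to a global phase, at every
time and for any history of the unknown couplings. If $1\in S$, the
atom number is fixed and no phase reference is involved.

For the main example a long ladder can be written down directly. The
four-site states
\begin{equation}
|0,a+b,a+c,b+c\rangle,\qquad |a,b,c,a+b+c\rangle
\label{eq:cell}
\end{equation}
share $G_1$ and $G_2$, and differ by $abc$ in $G_3$. This holds because
a third finite difference annihilates quadratics and sends $\binom n3$
to the product of the steps. Let $q=\lceil\log_2(2m^3)\rceil$. For each
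$i=0,\dots,q-1$ we use one cell with $abc=2^i$, taking
$(a,b,c)=2^j(1,1,1)$, $2^j(1,1,2)$, or $2^j(1,2,2)$ for $i=3j$, $3j+1$,
or $3j+2$. Since $2^i<2m^3$, the sum $a+b+c$ is less than $3.78m$,
$4m$, and $3.97m$ in the three cases. Each cell thus respects $L=4m$
and has mean occupation below $2m$.

These cells raise $G_3$ by any amount from $0$ to $2m^3-1$. We fill the
other sites with $Q=\lfloor(M-4q)/3\rfloor$ triples~(\ref{eq:triple}),
which supply the multiples of $2m^3$. The resulting ladder has mean
occupation at most $\bar n=2m$ and length
\begin{equation}
D=2m^3(Q+1)\ge(M-4q)\,\bar n^3/12 .
\label{eq:D3}
\end{equation}

This construction loses a number of sites that grows as $\log\bar n$,
and it relies on an identity special to the example. We now remove both
restrictions. Define
\begin{equation}
w=\min_{\{c_r\}}\Big[\max_n p(n)-\min_n p(n)\Big],
\label{eq:w}
\end{equation}
where $p(n)=\binom nk-\sum_{r\in S}c_r\binom nr$ and $n$ runs over
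$0,\dots,L$. As in Ref.~\cite{layden19}, linear-programming duality
gives a second description. The number $w$ is the largest value of
$\langle\binom nk\rangle_+-\langle\binom nk\rangle_-$ over probability
distributions $\mu_\pm$ on $\{0,\dots,L\}$ with
$\langle\binom nr\rangle_+=\langle\binom nr\rangle_-$ for all $r\in S$.
There are $|S|+2\le K+1$ equality constraints, so some optimal pair is
supported on at most $K+1$ values of $n$. Taking
$\mu_\pm(n)\propto\binom kn$ for $k-n$ even and odd, respectively,
shows that $w\ge2^{1-k}$.

We will prove that there is a number $s_K$, depending only on $K$, such
that for all $L\ge K$ and $M>s_K$ there is a ladder with
\begin{equation}
D>(M-s_K)\,w .
\label{eq:D}
\end{equation}
The idea is to let most sites interpolate between $\mu_-$ and $\mu_+$,
and to cancel the rounding errors exactly in a small buffer. The buffer
must have the following property.

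\emph{For each $K\ge2$ and integer $B\ge1$ there is a number $s(K,B)$
such that, for every $L\ge K$, some $g^0\in\mathbb Z^K$ satisfies the
following. Whenever $h\in\mathbb Z^K$ and $|h_r|\le BL^r$ for all $r$,
the vector $g^0+h$ equals $(G_1,\dots,G_K)$ for some configuration of
$s(K,B)$ sites with occupations at most $L$.}

For fixed $L$, statements of this kind are familiar from Khovanskii's
work on sumsets~\cite{khovanskii92}. We need the number of sites to be
independent of $L$, and for this we use Kamke's
theorem~\cite{kamke21}. It states that for each $K\ge2$ there are
positive integers $\kappa$ and $A$, and positive numbers $Z_0$ and
$\alpha_r<\beta_r$, with the following property. If $Z_1,\dots,Z_K$ are
multiples of $A$, with $Z_1>Z_0$ and
\begin{equation}
\alpha_rZ_1^r<Z_r<\beta_rZ_1^r,\qquad r=2,\dots,K,
\label{eq:kamke}
\end{equation}
then there are integers $n_1,\dots,n_\kappa\ge0$ with
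$\sum_jn_j^r=Z_r$ for $r=1,\dots,K$. We build the buffer in three
steps.

(i) \emph{Bounded corrections.} The vectors
$v(n)=(\binom n1,\dots,\binom nK)$, $n=1,\dots,K$, form a triangular
matrix with unit diagonal, and hence a basis of $\mathbb Z^K$. Given a
bound $b$, there is thus an integer $Y$ such that every integer vector
with $|h_r|\le b$ equals $\sum_ny_nv(n)$ with integers $|y_n|\le Y$.
Take $2KY$ sites, put $n$ atoms on $Y+y_n$ of them for each $n$, and
leave the rest empty. The counts are $Y\sum_nv(n)+h$. Choosing
$b=BL_0^K$ proves the buffer property for all $L$ below any fixed
$L_0$.

(ii) \emph{Large, coarse corrections.} Power sums and counts are
related by the invertible map $Z_r=r!\,G_r+\sum_{l<r}\sigma_{rl}G_l$,
with fixed integers $\sigma_{rl}$. The set $\Omega$ of real vectors
with $1/4<z_1<1$ and $\alpha_rz_1^r<z_r<\beta_rz_1^r$ is open and
nonempty. Fix $z^*\in\Omega$, and choose $g^1\in A\mathbb Z^K$ with
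$|g^1_r-z_r^*L^r/r!|\le A$. Let $h$ be an integer vector with
$|h_r|\le\eta L^r$, where $0<\eta\le1$. The power sums corresponding to
$g^1+Ah$ are multiples of $A$, and
\begin{equation}
Z_r/L^r=z_r^*+O(\eta+1/L),
\end{equation}
with constants depending only on $K$. We can therefore fix $\eta$ and
$L_0\ge\max(4Z_0,1/\eta)$, both depending only on $K$, so that this
point lies in $\Omega$ for all $L\ge L_0$. Kamke's theorem then
realizes $g^1+Ah$ on $\kappa$ sites. No occupation exceeds $Z_1<L$.

(iii) \emph{Combination.} For $L\ge L_0$ and $|h_r|\le BL^r$, write
$h=Ah'+h''$ with integers $0\le h''_r<A$ and $|h'_r|\le BL^r$. Since
$\lfloor\eta L^r\rfloor\ge\eta L^r/2$, the vector $h'$ is a sum of
$\lceil2B/\eta\rceil$ vectors of the size allowed in (ii). That many
blocks of type (ii) supply $Ah'$, and one block of type (i) supplies
$h''$. The offsets do not depend on $h$, and the number of sites does
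not depend on $L$. This proves the buffer property.

To obtain the ladder, set $s_K=s(K,K+1)$ and $M'=M-s_K$. For each
integer $0\le x\le M'w$, form the distribution
\begin{equation}
\mu_x=\mu_-+\frac{x}{M'w}(\mu_+-\mu_-).
\end{equation}
For each $n$, put $n$ atoms on $\lfloor M'\mu_x(n)\rfloor$ of the $M'$
sites outside the buffer, and leave the remainder empty. At most $K+1$
numbers are rounded. For $r\in S\cup\{k\}$, these sites therefore have
counts
\begin{equation}
M'\Big\langle\binom nr\Big\rangle_-+x\,\delta_{rk}-e_r,\qquad
0\le e_r\le(K+1)L^r .
\label{eq:bulk}
\end{equation}
Let $h_r$ be $\lfloor M'\langle\binom nr\rangle_-\rfloor+x\delta_{rk}$
minus the count~(\ref{eq:bulk}), and put $h_r=0$ for the other orders.
Each $h_r$ is an integer with $|h_r|\le(K+1)L^r$. Setting the buffer to
$g^0+h$ gives Eq.~(\ref{eq:ladder}), with
$g_r=g^0_r+\lfloor M'\langle\binom nr\rangle_-\rfloor$. There are
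$\lfloor M'w\rfloor+1$ rungs, which proves Eq.~(\ref{eq:D}).

\emph{Nonlinear metrology for three-body interactions.}$-$ On a ladder
with $D\ge2$ we use a sine state and the covariant phase
measurement~\cite{luis96}. Let $f(y)=\sqrt{2/D}\sin(\pi y/D)$ on
$[0,D]$, and $f=0$ elsewhere. For every $u\in[0,1)$, the state
$\sum_xf(x+u)|x\rangle$ is normalized. After the hold we project onto
the vectors $\sum_xe^{-ix\hat\theta}|x\rangle/\sqrt{2\pi}$. The
deviation $\xi=\hat\theta-\theta_k$, taken in $(-\pi,\pi]$, has density
$|\sum_xf(x+u)e^{ix\xi}|^2/2\pi$, whatever the couplings are.

Let $F(\xi)=\int f(y)e^{i\xi y}dy$. By Parseval's identity in $u$, the
average of this density over $u$ is $\sum_l|F(\xi+2\pi l)|^2/2\pi$.
Since $|\xi|\le|\xi+2\pi l|$, the average mean-square error is at most
\begin{equation}
\int_{-\infty}^{\infty}\frac{d\xi}{2\pi}\,\xi^2|F(\xi)|^2
=\int_0^Df'(y)^2dy=\frac{\pi^2}{D^2}.
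\end{equation}
Some choice of $u$ thus gives $\delta\theta_k\le\pi/D$. For $D=1$ a
random guess satisfies the same bound. With Eqs.~(\ref{eq:D3}) and
(\ref{eq:D}) we find, for $M>4q$ and $M>s_K$ respectively,
\begin{equation}
\delta\theta_3\le\frac{12\pi}{(M-4q)\,\bar n^3},\qquad
\delta\theta_k\le\frac{\pi}{(M-s_K)\,w}.
\label{eq:upper}
\end{equation}

We next show that control cannot improve on this, adapting the
bandwidth argument of Ref.~\cite{gorecki20}. Allow free evolutions of
total duration $t$, with $n_j\le L$, interleaved with arbitrary
operations on the atoms and on ancillas. These may include measurements
and feedback. It suffices to consider static couplings on the line
$\theta_k=\theta$, $\theta_r=-c_r\theta$, with $c_r$ optimal in
Eq.~(\ref{eq:w}). The generator is then $\sum_jp(n_j)$, whose spectrum
has width $Mw$. After purification and removal of a global phase, the
output is a unit vector $\psi(\theta)$ that contains only frequencies
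$e^{-i\omega\theta}$ with $0\le\omega\le Mw$.

Fold the estimate onto $[-1,1]$ by applying $\arcsin(\sin\hat\theta)$
and clipping. This does not increase the error when $|\theta|\le1$.
After a dilation, the folded estimate is a self-adjoint operator $X$
with $\|X\|\le1$. Hence $\|(\theta-X)\psi(\theta)\|^2$ is at most
$\delta\theta_k^2$ for $|\theta|\le1$, and at most $4\theta^2$
otherwise. For an integer $\ell\ge2$, take the window
$\phi(\theta)=C[\sin(e\theta)/(e\theta)]^\ell$, with $e$ Euler's number
and $\int\phi^2d\theta=1$. The inequality
$(\sin y/y)^{2\ell}\ge1-\ell y^2/3$ on $|y|\le\ell^{-1/2}$ gives
$C^2\le9e\sqrt\ell/16$. Therefore
\begin{align}
R&\equiv\int d\theta\,\phi(\theta)^2\|(\theta-X)\psi(\theta)\|^2
\nonumber\\
&\le\delta\theta_k^2+\frac{8C^2e^{-2\ell}}{2\ell-3}
\le\delta\theta_k^2+18e^{-2\ell}.
\end{align}
Now define
\begin{equation}
\chi(\omega)=e^{-i\omega X}\int\frac{d\theta}{\sqrt{2\pi}}\,
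e^{i\omega\theta}\phi(\theta)\psi(\theta).
\end{equation}
Plancherel's theorem gives $\int\|\chi\|^2d\omega=1$ and
$\int\|\chi'\|^2d\omega=R$. The function $\chi$ is continuous and
vanishes outside $[-e\ell,Mw+e\ell]$. Its kinetic energy is thus at
least that of the ground state in this box, so
$R\ge\pi^2/(Mw+2e\ell)^2$. For $Mw\ge2$ we choose
$\ell=\lceil2\ln(Mw)\rceil$ and obtain
\begin{equation}
\delta\theta_k^2\ge
\frac{\pi^2}{\left(Mw+2e\lceil2\ln(Mw)\rceil\right)^2}
-\frac{18}{(Mw)^4}.
\label{eq:lower}
\end{equation}

Equations~(\ref{eq:upper}) and (\ref{eq:lower}), together with
$w\ge2^{1-k}$, prove our main result. As $M\to\infty$, the smallest
global error among all protocols is
\begin{equation}
\delta\theta_k=\frac{\pi}{Mw}
\left[1+O\!\left(\frac{\ln M}{M}\right)\right],
\label{eq:main}
\end{equation}
\emph{where the implied constant depends only on $K$, and this error is
reached by one free evolution.}

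For the main example with $L=4m$, the pair~(\ref{eq:triple}) gives
$w\ge2m^3/3=L^3/96$. Conversely, let $T_K$ denote the Chebyshev
polynomial of degree $K$. The polynomial $(L^3/192)T_3(2n/L-1)$ has
leading coefficient $1/6$ and varies by $L^3/96$. Up to a constant it
is an admissible $p$ in Eq.~(\ref{eq:w}), so $w=L^3/96$. With
$L=2\bar n$,
\begin{equation}
\delta U_3=\frac{12\pi\hbar}{t\,M\bar n^{3}}
\left[1+O\!\left(\frac{\ln M}{M}\right)\right].
\label{eq:U3}
\end{equation}
This global error is smaller than the local precision of
Ref.~\cite{mahmud14} by a factor $\sqrt{M\bar n}/12\pi$ at large
$\bar n$. By Eq.~(\ref{eq:upper}), the scaling $\bar n^{-3}$ also holds
at any fixed $M>s_3$.

Reversing the sign of $U_2$ changes the coupling itself, so it is not
among the operations on the atoms covered above. A perfect reversal
with a perfect phase reference corresponds instead to $S=\emptyset$,
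for which $w=\binom L3<L^3/6$. Even these resources can thus improve
Eq.~(\ref{eq:U3}) asymptotically by no more than a factor of 16.

\emph{Higher-body interactions.}$-$ At large occupation, the terms
beyond $U_3$ cannot be ignored. Let $S$ now contain every order up to
$K$ except $k$. A polynomial has the expansion
$p(n)=\sum_r\Delta^rp(0)\binom nr$, where $\Delta$ is the forward
difference. Therefore $2/w$ is the maximum of $|\Delta^kp(0)|$ over
polynomials of degree at most $K$ with $|p(n)|\le1$ for $n=0,\dots,L$.
We claim that for $K^2<L$,
\begin{equation}
(1-K^2/L)\,w_\infty\le w\le\frac{w_\infty}{1-K^2/L},
\label{eq:markov}
\end{equation}
where
\begin{equation}
w_\infty=\frac{2(L/2)^k}{T_K^{(k)}(1)},\qquad
T_K^{(k)}(1)=\prod_{i=0}^{k-1}\frac{K^2-i^2}{2i+1}.
\end{equation}

We use the Markov inequalities
$\|p^{(r)}\|\le(2/L)^rT_K^{(r)}(1)\|p\|$ for the maximum norm on
$[0,L]$~\cite{rivlin90}, and the fact that
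$\Delta^kp(0)=p^{(k)}(y)$ for some $y\in[0,k]$. Every point of $[0,L]$
is within $1/2$ of an integer, so the case $r=1$ gives
$\|p\|\le1+(K^2/L)\|p\|$. The case $r=k$ then gives the lower bound on
$w$. For the upper bound take $p(n)=T_K(1-2n/L)$. By the case $r=k+1$,
the value of $|p^{(k)}|$ on $[0,k]$ falls short of $|p^{(k)}(0)|$ by at
most the fraction $2k(K^2-k^2)/[(2k+1)L]\le K^2/L$. This proves
Eq.~(\ref{eq:markov}).

The scaling $M^{-1}\bar n^{-3}$ therefore survives any fixed number of
unknown higher-body terms. At large $L$, an unknown $U_4$ multiplies
the error by $8$, and unknown $U_4$ and $U_5$ multiply it by $35$.

The advantage ends when $K$ reaches $\sqrt L$. For $K^2>L/2$, we have
$w\ge2^{1-k}$, and $w$ is at most its value at
$K'=\lfloor\sqrt{L/2}\rfloor$. That value is bounded by
Eq.~(\ref{eq:markov}) if $K'\ge k$. If $K'<k$, then $L<2k^2$ and
$w\le L^k$ is again bounded. For all $k\le K\le L$ we conclude that
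\begin{equation}
w\asymp(1+L/K^2)^k,
\end{equation}
up to factors depending only on $k$.

The buffer also allows all couplings to be measured at once. Divide the
lattice into $\lfloor M/s\rfloor$ buffers of $s=s(K,1)$ sites, and keep
$G_1$ fixed. The counts $G_2,\dots,G_K$ then fill a rectangular grid
independently, with $2\lfloor M/s\rfloor L^r+1$ values of $G_r$. A
product of sine states on this grid gives, in one shot,
\begin{equation}
\delta\theta_r\le\frac{\pi}{2\lfloor M/s\rfloor L^r},\qquad
r=2,\dots,K .
\end{equation}
Since $w\le L^r$ for the target order $r$, Eq.~(\ref{eq:lower}) shows
that each of these scalings is optimal.

\emph{Implementation challenges.}$-$ Our bounds assume the lossless
Hamiltonian~(\ref{eq:H}) and ideal preparation and readout. The
simplest instance is the fringe~(\ref{eq:fringe}) with $m=1$, which
needs six atoms and two tunneling pulses on each side of the hold.
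Independent triple wells beat the superfluid from $\bar n=4$ onward
when $U_1$ and $U_2$ are unknown. When both are known exactly, the
crossover is only near $\bar n=50$.

The optimal probe is much more demanding, because it is entangled
across the lattice. Linear mode mixing together with one nonlinear gate
is universal at fixed atom number on three or more
modes~\cite{oszmaniec17}, so the probe and its readout are available in
principle. We have not bounded their gate cost. Nor have we evaluated
$s_K$, although the first bound in Eq.~(\ref{eq:upper}) is fully
explicit.

Exact decoupling requires the couplings to be the same on every site.
Static inhomogeneity can be removed at the price of some control.
Divide the hold into $M$ equal intervals, and shift the site contents
cyclically after each. Every occupation then visits every site for the
same time, and each $U_r$ is replaced by its lattice average. Atom loss
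changes $G_1$ and can be detected, but the probability of a loss-free
run falls exponentially with $Mt$. Limits under few-body loss are
discussed in Ref.~\cite{czajkowski19}. Finally, an effective $U_3$
depends on $U_2$~\cite{johnson09}. If both fluctuate, the protocol
returns the value of $\theta_3$ realized in that run.

\emph{Conclusion.}$-$ We have shown that the spectrum of interacting
lattice bosons contains complete ladders on which one multibody
coupling acts and the others do not. These ladders give exact
decoupling without pulses, and reach the optimal global error
$\pi/(Mw)$ uniformly in the occupation. For three-body interactions
they replace the local precision $M^{-1/2}\bar n^{-5/2}$ by the global
error $12\pi/(M\bar n^3)$, with no reversal of $U_2$, no phase
reference, and no prior estimate.

\end{document}
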